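# A short proof of the smoothing theorem for $p$-evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias Junior, Ascanelli and Cappiello proved well-posedness and smoothing estimates for variable-coefficient dispersive equations of any order $p$ on the line. We give a short proof based on one explicit multiplier and one square root. It uses neither the sharp Gårding inequality nor the Fefferman–Phong inequality, and it has no induction on the order. It needs no decay assumptions on derivatives of the coefficients beyond the first. We also show by an example that an index range in the printed statement of their theorem has to be corrected.

## 1. The result

Let $p\ge2$, $n=p-1$, $D=-i\partial_x$, $D_t=-i\partial_t$ and $\langle x\rangle=(1+x^2)^{1/2}$. Consider the Cauchy problem on $[0,T]\times\mathbb R$
$$
Pu:=D_tu+Au=f,\qquad u(0)=g,\qquad A=\sum_{j=0}^p a_j(t,x)D^j. \tag{1}
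$$
Throughout, $a_j\in C([0,T];\mathcal B^\infty)$, where $\mathcal B^\infty$ is the space of functions bounded together with all their derivatives. The coefficient $a_p$ is real, and $a_p\ge c_0>0$.

The space $H^{r,s}$ has norm $\|u\|_{r,s}=\|\langle x\rangle^s\langle D\rangle^ru\|_{L^2}$, and $\|u\|_r=\|u\|_{r,0}$. Fix $\sigma>1$ and put
$$
s_j=\frac jn\quad(0\le j<n),\qquad s_n=\sigma,\qquad N_m(u)^2=\sum_{j=0}^n\|u\|^2_{m+j/2,\,-s_j/2}.
$$

**Theorem 1.** *Assume that*
$$
|\operatorname{Im}a_j|+|\partial_x\operatorname{Re}a_{j+1}|\le C\langle x\rangle^{-s_j},\qquad 1\le j\le n. \tag{H}
$$
*Let $m\in\mathbb R$, $g\in H^m$ and $f=f_1+f_2$, with $f_1\in L^2([0,T];H^m)$ and $f_2\in L^2([0,T];H^{m-n/2,\sigma/2})$. Then (1) has a unique solution $u\in C([0,T];H^m)$, and*
$$
\|u(t)\|_m^2+\int_0^tN_m(u)^2\,d\tau\le C_me^{C_mt}\Big(\|g\|_m^2+\int_0^t\big(\|f_1\|_m^2+\|f_2\|^2_{m-n/2,\,\sigma/2}\big)\,d\tau\Big). \tag{2}
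$$
*The constant $C_m$ depends only on $m,p,\sigma,c_0$ and the bounds on the coefficients.*

### Previous results

Local smoothing goes back to Kato [11]. For variable coefficients it was developed for Schrödinger equations by Doi [7] and by Craig, Kappeler and Strauss [6]. Chihara [4] treated arbitrary order under stronger decay assumptions on the lower order terms. Federico and Tramontana [8] treated orders two and three in any dimension, under smallness assumptions.

The graded decay rates $j/n$ for general $p$ come from the $H^\infty$ well-posedness theorem of Ascanelli, Boiti and Zanghirati [3]. The best smoothing result I know under such hypotheses is the main theorem of Arias Junior, Ascanelli and Cappiello [1, Theorem 1.1]. It is the conclusion of Theorem 1 for $m\ge0$, with $f_2=0$ in its part (i) and $f_1=0$ in its part (ii). Its decay hypotheses are:

- **(A1)** $|D^\beta a_p|\le C\langle x\rangle^{-(p-[\beta/2])/n}$ for odd $\beta\le 2p-1$;
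- **(A2)** $|\operatorname{Im}a_j|\le C\langle x\rangle^{-s_j}$ for $1\le j\le n$;
- **(A3)** $|\operatorname{Im}D^\beta a_j|\le C\langle x\rangle^{-(j-[\beta/2])/n}$ for $3\le j\le n$ and $1\le\beta\le2j-1$;
- **(A4)** $|\operatorname{Im}Da_2|\le C\langle x\rangle^{-1/n}$.

Theorem 1 contains this result. Indeed $\operatorname{Im}Da_j=-\partial_x\operatorname{Re}a_j$. So (A2), (A4) and the case $\beta=1$ of (A1) and (A3) give (H), with $\sigma$ replaced by $\min(\sigma,p/n)>1$. Decreasing $\sigma$ only strengthens the conclusion.

**A necessary correction.** In [1] the range in (A3) is printed as $0<[\beta/2]\le j-1$, which leaves out $\beta=1$. The condition comes from [3], where the range is $0\le[\beta/2]\le j-1$; see also [2, Theorem 1.1]. The omission appears to be a slip made when the case $\beta=0$ was listed separately.

For $p=2,3$ condition (A3) is empty, so Theorem 1 gives the statement exactly as printed. For every $p\ge4$ the statement without $\beta=1$ is false, as Section 5 shows. This is why $\beta=1$ is included above.

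### What is new

The only previous proof I know is the one in [1]. It conjugates $P$ by $e^\Lambda(x,D)$, where $\Lambda$ is a sum of $p-1$ symbols with recursively chosen constants. It inverts this operator by a Neumann series with a further large parameter. It then applies the sharp Gårding theorem with explicit remainder at each of the orders $p-1,\dots,3$, the Fefferman–Phong inequality at order $2$, and the sharp Gårding inequality at order $1$. The long analysis of the successive remainders is imported from [2, 3].

We treat all orders at once, by measuring every symbol against the single weight
$$
W(x,\xi)=\sum_{j=0}^n\langle x\rangle^{-s_j}\langle\xi\rangle^j .
$$
One multiplier with one large constant makes the symbol in the energy identity *elliptic* relative to $W$. An ordinary square root then gives all the smoothing terms together. Interpolation supplies the bounds on higher derivatives, so the hypotheses with $\beta\ge2$ are not needed.

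The complete proof is in Sections 2–4. It uses no result from [1, 2, 3].

## 2. Symbols of size $W$

Let $S^r$ be the class of functions with $|\partial_\xi^\alpha\partial_x^\beta c|\lesssim\langle\xi\rangle^{r-\alpha}$ on $\mathbb R^2$ for all $\alpha,\beta$. A *symbol* is an element of some $S^r$. Put $S^{r+}=\bigcap_{\varepsilon>0}S^{r+\varepsilon}$ and $\operatorname{Op}(c)=c(x,D)$. When symbols depend on $t$, all bounds are uniform in $t$. Operator inequalities are stated for $u\in\mathscr S$.

We use two textbook facts; see [9, §18.1], [12, Ch. 2–3] and [14, Ch. 7].

**(F1) The basic calculus.** Operators in $\operatorname{Op}S^r$ map $H^{s+r}$ boundedly to $H^s$. Products and adjoints have symbols
$$
b\#c\sim\sum_k\frac1{k!}\partial_\xi^kb\,D_x^kc,\qquad c^*\sim\sum_k\frac1{k!}\partial_\xi^kD_x^k\bar c .
$$
An amplitude $c(x,y,\xi)$ satisfying the $S^r$ bounds uniformly in $(x,y)$ also defines an operator in $\operatorname{Op}S^r$.

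**(F2) The ordinary Gårding inequality.** If $c\in S^{2r}$ and $\operatorname{Re}c\gtrsim\langle\xi\rangle^{2r}$ for large $|\xi|$, then for each $s$ there are $\kappa,C>0$ with $\operatorname{Re}(\operatorname{Op}(c)u,u)\ge\kappa\|u\|_r^2-C\|u\|_s^2$.

A standard consequence of (F1) is
$$
\langle x\rangle^s(\operatorname{Op}S^r)\langle x\rangle^{-s}\subset\operatorname{Op}S^r. \tag{3}
$$
Indeed, integrating by parts gives $\langle x\rangle^s\operatorname{Op}(c)\langle x\rangle^{-s}$ the amplitude $\langle x\rangle^s\langle y\rangle^{-s}\langle x-y\rangle^{-2k}(1-\partial_\xi^2)^kc$, which has order $r$ when $2k\ge|s|$. It follows that $\|u\|_{r,s}\asymp\|\langle x\rangle^su\|_r$, and that $\operatorname{Op}S^k$ maps $H^{r+k,s}$ to $H^{r,s}$.

The weight satisfies $1\le W\lesssim\langle\xi\rangle^n$ and $|\partial_\xi^\alpha\partial_x^\beta W^\theta|\lesssim W^\theta\langle\xi\rangle^{-\alpha}$ for every real $\theta$. Thus $1/W\in S^0$, and $W^\theta S^r$ consists of the functions with $|\partial_\xi^\alpha\partial_x^\beta c|\lesssim W^\theta\langle\xi\rangle^{r-\alpha}$.

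The first lemma is a form of the Landau–Kolmogorov interpolation inequality.

**Lemma 2.** *If $c$ is a symbol and $|c|\lesssim W\langle\xi\rangle^r$, then $c\in WS^{r+}$.*

*Proof.* The function $e=c/(W\langle\xi\rangle^r)$ is bounded and lies in some $S^R$. Fix $\varepsilon>0$ and a point $(x,\xi)$. Put $\delta=\frac12\langle\xi\rangle^{-\varepsilon}$ and
$$
F(y,\eta)=e(x+\delta y,\ \xi+\delta\langle\xi\rangle\eta),\qquad |y|,|\eta|\le1 .
$$
The derivatives of $F$ of order $k$ are $O(\delta^k\langle\xi\rangle^R)$, which is $O(1)$ for each large $k$. Since $F=O(1)$, its Taylor polynomial of degree $k-1$ at the origin is $O(1)$ on the square. Hence so are the coefficients of that polynomial. This says that $|\partial_\xi^\alpha\partial_x^\beta e|\lesssim\langle\xi\rangle^{\varepsilon(\alpha+\beta)-\alpha}$, and $\varepsilon$ was arbitrary. ∎

The second lemma adapts the usual square-root proof of (F2).

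**Lemma 3.** *Let $c$ be a symbol with $|c|\lesssim W\langle\xi\rangle^{2m}$ and $\operatorname{Re}c\ge3\kappa W\langle\xi\rangle^{2m}$, where $\kappa>0$. Then*
$$
\operatorname{Re}(\operatorname{Op}(c)u,u)\ge\kappa N_m(u)^2-C\|u\|_m^2 .
$$

*Proof.* Write $\operatorname{Re}c=b^2+2\kappa\sum_{j=0}^nd_j^2$, where
$$
d_j=\langle x\rangle^{-s_j/2}\langle\xi\rangle^{m+j/2},\qquad b=\big(\operatorname{Re}c-2\kappa W\langle\xi\rangle^{2m}\big)^{1/2}.
$$
By Lemma 2, $b^2=W\langle\xi\rangle^{2m}e$ with $e\in S^{0+}$. Since $e\ge\kappa$, the chain rule gives $\sqrt e\in S^{0+}$. So $b$ lies in $W^{1/2}S^{m+}$, as do the $d_j$.

In the expansions of $c^*$, $b^*\#b$ and $d_j^*\#d_j$, every term after the first contains a $\xi$-derivative and therefore lies in $WS^{(2m-1)+}$. The remainders have arbitrarily low order. Hence, for some $r\in S^{2m-1/2}$,
$$
\operatorname{Re}(\operatorname{Op}(c)u,u)=\|\operatorname{Op}(b)u\|_0^2+2\kappa N_m(u)^2+(\operatorname{Op}(Wr)u,u).
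$$
By (3), $\operatorname{Op}(Wr)=\sum_j\langle x\rangle^{-s_j/2}R_j\langle x\rangle^{-s_j/2}$ with $R_j\in\operatorname{Op}S^{2m+j-1/2}$. Put $u_j=\langle x\rangle^{-s_j/2}u$. For every $\delta>0$,
$$
|(\operatorname{Op}(Wr)u,u)|\le C\sum_j\|u_j\|^2_{m+j/2-1/4}\le\sum_j\big(\delta\|u_j\|^2_{m+j/2}+C_\delta\|u_j\|_m^2\big).
$$
For small $\delta$ this is at most $\kappa N_m(u)^2+C\|u\|_m^2$. ∎

## 3. The multiplier

Put $\rho=\langle\xi\rangle\langle x\rangle^{-1/n}$. Then $\rho\le\langle\xi\rangle$ and
$$
W=1+\rho+\dots+\rho^{n-1}+\langle x\rangle^{-\sigma}\langle\xi\rangle^n\le(1+\rho)^n. \tag{4}
$$
So $W$ is bounded where $\rho$ is bounded, and elsewhere only its last two terms matter. This is why two terms suffice in the following definition, whatever $p$ is:
$$
\lambda(x,\xi)=\frac{\xi^n}{\langle\xi\rangle^n}\left(\int_0^x\langle y\rangle^{-\sigma}dy+\arctan\frac{h(x)}{\langle\xi\rangle}\right),\qquad h(x)=\int_0^x\langle y\rangle^{\frac1n-1}dy .
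$$
We shall use the exponential of $\lambda$ as in Doi's method [7]. The arctangent plays the role of the cutoff at $\langle x\rangle\approx\langle\xi\rangle^n$ in [10, 5, 3].

**Lemma 4.** *The function $\lambda$ is real and belongs to $S^0$. Moreover,*
$$
|\partial_x\lambda|\le W\langle\xi\rangle^{-n},\qquad \langle\xi\rangle|\partial_\xi\lambda|\lesssim(1+\rho)^{-1},\qquad \xi^n\partial_x\lambda\gtrsim W\ \text{ where }\rho\ge2. \tag{5}
$$

*Proof.* The first integral is in $\mathcal B^\infty$ because $\sigma>1$. The arctangent is bounded and equals $\operatorname{Im}\log z$, where $z=\langle\xi\rangle+ih(x)$. Since $h'\in\mathcal B^\infty$, we have $|\partial_\xi^\alpha\partial_x^\beta z|\lesssim|z|\langle\xi\rangle^{-\alpha}$. Hence $\lambda\in S^0$.

Next, $|h|\le n|x|^{1/n}$, so $|h|/\langle\xi\rangle\le n/\rho$. The first and third bounds now follow from (4) and the identity
$$
\langle\xi\rangle^n\partial_x\lambda=\frac{\xi^n}{\langle\xi\rangle^n}\left(\langle x\rangle^{-\sigma}\langle\xi\rangle^n+\frac{\rho^{n-1}}{1+h^2/\langle\xi\rangle^2}\right).
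$$
For the third, note that $\rho\ge2$ implies $\xi^2/\langle\xi\rangle^2\ge3/4$.

Finally, $\langle\xi\rangle|\partial_\xi\lambda|$ is bounded. By direct differentiation it is also $\lesssim\langle\xi\rangle^{-2}+|h|/\langle\xi\rangle\lesssim1/\rho$. ∎

**Proposition 5.** *Assume (H) and let $m\in\mathbb R$. There are $\kappa>0$ and a symmetric operator $Q\in\operatorname{Op}S^{2m}$, independent of $t$, such that*

- (a) $(Qu,u)\asymp\|u\|_m^2$;
- (b) $2\operatorname{Re}(iQAu,u)\ge\kappa N_m(u)^2-C\|u\|_m^2$;
- (c) $\operatorname{Re}(Q\langle D\rangle^{2p}u,u)\ge-C\|u\|_m^2$.

*Proof.* Let $a=\sum a_j\xi^j$. Then
$$
|\operatorname{Im}a|\lesssim W,\qquad|\partial_x\partial_\xi^ka|\lesssim W\langle\xi\rangle^{1-k}\quad(k\ge0). \tag{6}
$$
The first bound, and the second for $\operatorname{Re}a$, follow term by term from (H). The second for $\operatorname{Im}a$ follows from the first by Lemma 2.

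For a constant $M>0$ to be chosen, set
$$
q=\langle\xi\rangle^{2m}e^{-M\lambda}\in S^{2m}.
$$
Let $\gamma$ be the symbol of $i(\operatorname{Op}(q)A-A^*\operatorname{Op}(q))$. We expand the first product by (F1), and the second by Leibniz' rule, using $A^*=\sum D^j\bar a_j$. This gives
$$
\gamma\sim-2q\operatorname{Im}a+\sum_{k\ge1}\frac i{k!}\Big(\partial_\xi^kq\,D_x^ka-D_x^k(q\,\partial_\xi^k\bar a)\Big).
$$
By (5), (6) and Lemma 2, we have $\partial_xa\in WS^{1+}$ and
$$
\partial_x(q\,\partial_\xi^k\bar a)=q\,\big(\partial_x\partial_\xi^k\bar a-M\,\partial_x\lambda\,\partial_\xi^k\bar a\big)\in WS^{(2m+1-k)+}.
$$
So the $k$-th term of the sum lies in $WS^{(2m+1-k)+}$. The terms with $k\ge2$ and the remainder are therefore $O_M(qW\langle\xi\rangle^{-1/2})$. Writing out the term $k=1$, we get
$$
\frac\gamma q=M\big(\partial_x\lambda\,\partial_\xi\bar a-\partial_\xi\lambda\,\partial_xa\big)+\Big[\frac{2m\xi}{\langle\xi\rangle^2}\partial_xa-\partial_x\partial_\xi\bar a-2\operatorname{Im}a\Big]+O_M\big(W\langle\xi\rangle^{-1/2}\big).
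$$
By (6) the square bracket is $O(W)$, independently of $M$. Since $\partial_\xi\bar a=pa_p\xi^n+O(\langle\xi\rangle^{n-1})$, the bounds (5) and (6) give
$$
\frac\gamma q=Mpa_p\,\xi^n\partial_x\lambda+O(W)+O_M\big(W(1+\rho)^{-1/2}\big). \tag{7}
$$

By the last bound in (5), we can fix $M$ so that the first two terms on the right of (7) together have real part at least $2W$ where $\rho\ge2$. Then $\operatorname{Re}\gamma\ge qW$ where $\rho\ge\rho_0$, for some $\rho_0$. Also $|\gamma|\lesssim qW$ everywhere by (7), and $W$ is bounded where $\rho\le\rho_0$. So for some constant $K$,
$$
\operatorname{Re}\gamma+K\langle\xi\rangle^{2m}\ge qW\quad\text{everywhere}.
$$
Since $q\asymp\langle\xi\rangle^{2m}$, Lemma 3 applies to $\gamma+K\langle\xi\rangle^{2m}$ and yields
$$
\operatorname{Re}(\operatorname{Op}(\gamma)u,u)\ge\kappa N_m(u)^2-C\|u\|_m^2. \tag{8}
$$

Now put
$$
Q=\tfrac12\big(\operatorname{Op}(q)+\operatorname{Op}(q)^*\big)+K'\langle D\rangle^{2m-p}.
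$$
For large $K'$, (F2) gives (a). It also gives (c), because $Q$ has symbol $q$ modulo $S^{2m-1}$. Finally,
$$
2\operatorname{Re}(iQAu,u)=\operatorname{Re}(\operatorname{Op}(\gamma)u,u)+2K'\operatorname{Re}(i\langle D\rangle^{2m-p}Au,u).
$$
The last term is $O(\|u\|_m^2)$, so (8) gives (b). ∎

## 4. Proof of Theorem 1

**The estimate.** Let $0\le\varepsilon\le1$, and let $u\in C^1([0,T];H^{m+2p})$ solve
$$
\partial_tu+iAu+\varepsilon\langle D\rangle^{2p}u=i(f_1+f_2),\qquad u(0)=g. \tag{9}
$$
For $\varepsilon=0$ this is (1). Proposition 5 extends to $H^{m+2p}$ by density, so $E=(Qu,u)$ satisfies
$$
E'+\kappa N_m(u)^2\le CE+2|(Qf_1,u)|+2|(Qf_2,u)| .
$$
Here $|(Qf_1,u)|\lesssim\|f_1\|_m\|u\|_m$, and by (3)
$$
|(Qf_2,u)|\le\|Qf_2\|_{-m-n/2,\,\sigma/2}\,\|u\|_{m+n/2,\,-\sigma/2}\lesssim\|f_2\|_{m-n/2,\,\sigma/2}\,N_m(u).
$$
Therefore
$$
E'+\tfrac\kappa2N_m(u)^2\le C\big(E+\|f_1\|_m^2+\|f_2\|^2_{m-n/2,\,\sigma/2}\big).
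$$
Gronwall's lemma gives (2) for every real $m$, uniformly in $\varepsilon$.

**Uniqueness.** If $u\in C([0,T];H^m)$ solves (1) with zero data, then $u\in C^1([0,T];H^{m-p})$. The estimate with $m-3p$ in place of $m$ gives $u=0$.

**Existence.** First let $g\in\mathscr S$ and $f_1,f_2\in C([0,T];\mathscr S)$. For $\varepsilon>0$, the operator $e^{-\varepsilon t\langle D\rangle^{2p}}$ maps $H^{s-p}$ to $H^s$ with norm at most $(\varepsilon t)^{-1/2}$. This is integrable at $t=0$. So for each $s$ the map
$$
u\mapsto e^{-\varepsilon t\langle D\rangle^{2p}}g+i\int_0^te^{-\varepsilon(t-\tau)\langle D\rangle^{2p}}(f-Au)(\tau)\,d\tau
$$
is a contraction of $C([0,T];H^s)$ in the norm $\sup_te^{-Lt}\|u(t)\|_s$, once $L$ is large. Its fixed point $u_\varepsilon$ is independent of $s$, lies in every $C^1([0,T];H^s)$, and solves (9).

By the estimate, the family $u_\varepsilon$ is bounded in every $C([0,T];H^s)$. Hence $P(u_\varepsilon-u_{\varepsilon'})=O(\varepsilon+\varepsilon')$ in each of these spaces. By the estimate again, $u_\varepsilon$ converges in each of them as $\varepsilon\to0$. The limit solves (1) and satisfies (2).

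For general $g,f_1,f_2$, approximate them in their respective norms by data as above. By (2) applied to differences, the solutions converge in $C([0,T];H^m)$ and in the norm $(\int_0^TN_m(u)^2dt)^{1/2}$. The limit solves (1) and satisfies (2). ∎

## 5. The case $\beta=1$ cannot be omitted

This section is not part of the proof. It justifies the correction made in Section 1, by a wave packet construction in the spirit of Mizohata [13].

**Proposition 6.** *Let $p\ge3$. There is a real $b\in C([0,1];\mathcal B^\infty)$ with*
$$
|\partial_xb|\le\langle x\rangle^{-\frac{n-1}n}\log\langle x\rangle,\qquad|\partial_x^\beta b|\le C_\beta\langle x\rangle^{-\frac{n-1}n}\quad(\beta\ge2), \tag{10}
$$
*such that $P=D_t+D^p+bD^n$ has the following property. For each integer $k\ge1$ there is a nonzero $u_k\in C_c^\infty([0,1]\times\mathbb R)$ with*
$$
\|u_k(1)\|_0^2=e^{nk}\|u_k(0)\|_0^2,\qquad\sup_t\|Pu_k(t)\|_0\le\|u_k(0)\|_0 .
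$$

For $p\ge4$ this operator satisfies (A1), (A2), (A4), and (A3) for all $\beta\ge2$. Yet (2) fails for it, with $m=0$ and $f_2=0$. The example also shows that the bound on $\partial_x\operatorname{Re}a_{p-1}$ in (H) cannot be relaxed even by a logarithm.

*Proof.* Fix a real $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Given $k$ and a large number $\nu$, put
$$
\omega(t)=\nu e^{-kt},\qquad L=\nu^{3(n-1)/4},\qquad y=x-2\nu^n-p\int_0^t\omega^n,\qquad\theta(t)=n\int_0^t\omega^p,
$$
$$
b_k=k\,\omega^{1-n}\,y\,\chi(y/L),\qquad v(t,y)=\chi\big(2e^{nk(1-t)}y/L\big),\qquad u_k=e^{i(\theta+\omega y)}v .
$$
Then $\|u_k(t)\|_0^2=e^{nkt}\|u_k(0)\|_0^2$. On the support of $v$ we have $|y|\le L$, so $\chi(y/L)=1$ there. Passing to the variables $(t,y)$,
$$
e^{-i(\theta+\omega y)}(D_t+D^p+b_kD^n)u_k=\Big[D_t-p\omega^nD_y-\omega^p-k\omega y+(\omega+D_y)^p+k\omega^{1-n}y(\omega+D_y)^n\Big]v .
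$$
Expanding the powers, the right side becomes
$$
(D_t+nkyD_y)v+\sum_{l\ge2}\Big[\binom pl\omega^{p-l}+k\binom nl\omega^{1-l}y\Big]D_y^lv .
$$
The first term vanishes, because $v$ is a function of $e^{-nkt}y$. The sum has $L^2$ norm at most $C_k(\nu^{n-1}L^{-2}+\nu^{-1})\|u_k(0)\|_0$. Since $n\ge2$, this is at most $\|u_k(0)\|_0$ for large $\nu$.

For large $\nu$, the function $b_k$ is supported in $\nu^n\le x\le(p+3)\nu^n$. On this interval $\nu^{1-n}\asymp\langle x\rangle^{-(n-1)/n}$, and
$$
|\partial_x^\beta b_k|\le C_{k,\beta}\,\nu^{1-n}L^{1-\beta}\qquad(\beta\ge0).
$$
We may therefore choose $\nu=\nu_k$ successively so large that, in addition:

- the supporting intervals are disjoint;
- $|\partial_x^\beta b_k|\le2^{-k}$ for $0\le\beta\le k$;
- $b_k$ satisfies (10) for $1\le\beta\le k$, with $C_\beta=1$.

Then $b=\sum_kb_k$ converges in $C([0,1];\mathcal B^\infty)$ and satisfies (10). It equals $b_k$ on the support of $u_k$, which completes the proof. ∎
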